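# Completeness of Kleene algebra with observations by two substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Kleene algebra with observations is sound and complete for its language model. If the semantics of $e$ is contained in that of $f$, we find one regular expression $g$ and two substitutions $\sigma,\tau$ such that
$$e\le\sigma(g)\le\tau(g)\le f .$$
The outer inequalities are inclusions of ordinary regular languages, and the middle one holds letter by letter. The proof needs no derivatives, matrices or least solutions of linear systems. Decidability follows from the same construction.

## 1. Previous results and what is new

Kleene algebra with observations (KAO) was introduced by Kappé, Brunet, Rot, Silva, Wagemaker and Zanasi [1]. It extends Kleene algebra (KA) with Boolean propositions subject to the *contraction law* $p\wedge q\le p\cdot q$. The main theorem of [1] says that KAO is sound and complete for languages closed under contraction. Its proof uses partial derivatives adapted to KAO and least solutions of the associated linear systems.

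The simplest earlier proof I know is due to Pous, Rot and Wagemaker [2]. It reduces KAO to KA with hypotheses $\alpha\le\alpha\alpha$ on letters. Hypotheses of this shape are eliminated by adding transitions to an automaton, following Kozen and Mamouras [3]; see also [4]. Chung and Kappé [5] give a recent account and generalisation of that method, and [6, 7] extend the surrounding framework. Stripped of the general framework, the method has these steps.

1. Replace propositions by sums of atoms.
2. Saturate an automaton for $f$ so that it accepts the closed language.
3. Construct least solutions of automata inside the algebra, usually by a matrix star.
4. Show that these solutions remain least in the presence of the hypotheses.
5. Compare the solutions of the original and saturated automata.
6. Apply Kozen's completeness theorem for KA.

Steps 3–5 prove that the expression for the saturated automaton is *provably* below $f$. In [5] they are Lemmas 2.9, 3.14 and 3.15.

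**What is new.** The proof below keeps steps 1 and 6 and uses a pumping argument in place of step 2. It replaces steps 3–5 by the fact that $+$, $\cdot$ and ${}^*$ are monotone. The idea is to give each contraction $\alpha^k\to\alpha$ a letter of its own, take *any* expression for the resulting language, and read that expression in two ways. No automaton is represented in the algebra.

The proof also shows that the star induction rules never need to be applied to a premise derived from the contraction law.

**Credit.** Writing a transduction as an inverse homomorphism followed by a homomorphism is classical and goes back to Nivat [8]. To my knowledge it has not been used in this way to eliminate the contraction law. The passage to atoms is standard [9, 1, 2], as is the soundness argument [4, 2]. Both are proved below.

## 2. The theorem

The definitions are those of [1].

**Syntax.** Fix finite sets $\Sigma$ of actions and $\Omega$ of observables. Propositions and terms are given by
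$$p,q::=\bot\mid\top\mid o\in\Omega\mid p\vee q\mid p\wedge q\mid\overline p,$$
$$e,f::=0\mid1\mid a\in\Sigma\mid p\mid e+f\mid e\cdot f\mid e^* .$$

**Semantics.** An *atom* is a subset of $\Omega$, viewed as a truth assignment. Let $\mathrm{At}$ be the set of atoms, and let $\Gamma$ be the disjoint union of $\Sigma$ and $\mathrm{At}$.

Each term denotes a regular language $L(e)\subseteq\Gamma^*$. Here $L(a)=\{a\}$, $L(p)$ is the set of atoms satisfying $p$, and $0,1,+,\cdot,{}^*$ have their usual meaning.

A *contraction* replaces a word $u\alpha\alpha v$ by $u\alpha v$, where $\alpha\in\mathrm{At}$. Let $X{\downarrow}$ be the set of words obtained from words of $X$ by zero or more contractions. The KAO semantics is
$$[\![e]\!]=L(e){\downarrow}.$$

**Axioms.** An inequality $e\le f$ abbreviates the equation $e+f=f$. The axioms of KA are those of idempotent semirings, the equations $1+ee^*=e^*=1+e^*e$, and the *star rules*
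$$e+fg\le g\ \Rightarrow\ f^*e\le g,\qquad\qquad e+fg\le f\ \Rightarrow\ eg^*\le f .$$

*Weak KAO*, written $\equiv_W$, is the least congruence on terms that satisfies the axioms of KA, the laws of Boolean algebra on propositions, and
$$\bot=0,\qquad p\vee q=p+q .$$

*KAO*, written $\equiv$, is the least congruence that contains $\equiv_W$ and satisfies $p\wedge q\le p\cdot q$ for all $p,q$.

One may also require this last congruence to be closed under the star rules, as the least-solution arguments in the literature do. Call the resulting relation $\equiv'$. We treat both readings.

> **Theorem.** For all terms $e,f$,
> $$e\equiv f\iff e\equiv' f\iff[\![e]\!]=[\![f]\!].$$

Clearly $e\equiv f$ implies $e\equiv' f$. Section 3 shows that $[\![e]\!]=[\![f]\!]$ implies $e\equiv f$. Section 4 shows that $e\equiv' f$ implies $[\![e]\!]=[\![f]\!]$.

**Results used.** The proof relies on three classical facts, none of which concerns contraction.

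- **Disjunctive normal form.** Put $\pi_\alpha=\bigwedge_{o\in\alpha}o\wedge\bigwedge_{o\notin\alpha}\overline o$. Boolean algebra proves $p=\bigvee_{\alpha\in L(p)}\pi_\alpha$, where the empty disjunction is $\bot$.
- **Kleene's theorem** [10]. A language over a finite alphabet is denoted by a regular expression if and only if a finite automaton accepts it. Our automata may be nondeterministic and have no $\varepsilon$-transitions.
- **Kozen's theorem** [11]. Regular expressions that denote the same language are provably equal in KA.

The proofs in [1, 2] cite Kozen's theorem as well. Any proof must cite or reprove it, because the theorem above implies it: take terms without propositions, and replace every proposition in a derivation by $0$.

## 3. Completeness

In this section $e\le f$ means $e+f\equiv f$. This is a preorder, and $e\le f\le e$ implies $e\equiv f$. Sum and product are monotone by the semiring laws. Star is monotone too: KA proves $e^*\le(e+f)^*$, and if $e\le f$ then $(e+f)^*\equiv f^*$.

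Inside terms we write $\alpha$ for $\pi_\alpha$. Since $L(\pi_\alpha)=\{\alpha\}$, every regular expression over $\Gamma$ becomes a term with its usual language.

The contraction law gives $\alpha\equiv\alpha\wedge\alpha\le\alpha\alpha$. If $\alpha\le\alpha^k$, then $\alpha\le\alpha\alpha\le\alpha^{k+1}$. Hence
$$\alpha\le\alpha^k\qquad\text{for all }\alpha\in\mathrm{At}\text{ and }k\ge1.\tag{1}$$

> **Lemma.** If $L(e)\subseteq L(f)$, then $e\le f$.

*Proof.* By disjunctive normal form and the axioms for $\bot$ and $\vee$, we have $p\equiv_W\sum_{\alpha\in L(p)}\alpha$. So $e$ and $f$ are $\equiv_W$-equivalent to regular expressions $e'$ and $f'$ over $\Gamma$ that denote $L(e)$ and $L(f)$. By Kozen's theorem, KA proves $e'+f'=f'$. Reading each letter $\alpha$ as $\pi_\alpha$ in that derivation gives $e+f\equiv_W f$. ∎

> **Proposition.** If $L(e)\subseteq[\![f]\!]$, then $e\le f$.

*Proof.* Let $A$ be an automaton for $L(f)$, with $n\ge1$ states. Define the finite alphabet
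$$\Delta=\{(a,1):a\in\Sigma\}\ \cup\ \{(\alpha,k):\alpha\in\mathrm{At},\ 1\le k\le n\}$$
and two homomorphisms $\sigma,\tau:\Delta^*\to\Gamma^*$ by
$$\sigma(c,k)=c,\qquad\qquad\tau(c,k)=c^k .$$

The language $G=\tau^{-1}(L(f))$ is regular. Indeed, it is accepted by the automaton with the same states, initial states and final states as $A$, in which the letter $(c,k)$ acts as the word $c^k$ does in $A$.

Let $g$ be any regular expression over $\Delta$ for $G$. Let $\sigma(g)$ and $\tau(g)$ be the terms obtained by replacing each letter of $g$ by its image. Homomorphic images commute with union, concatenation and star, so
$$L(\sigma(g))=\sigma(G),\qquad L(\tau(g))=\tau(G).$$
We prove $e\le\sigma(g)\le\tau(g)\le f$.

**(a) $e\le\sigma(g)$.** By the Lemma it suffices to show
$$[\![f]\!]\subseteq\sigma(G).\tag{2}$$
Let $w=c_1\cdots c_m\in[\![f]\!]$, with $c_i\in\Gamma$. Undoing a contraction duplicates an atom. So $A$ accepts a word
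$$c_1^{k_1}\cdots c_m^{k_m},\qquad\text{where all }k_i\ge1\text{ and }k_i=1\text{ whenever }c_i\in\Sigma .$$
Take a shortest such word and an accepting run on it.

Suppose $k_i>n$ for some $i$. Then two of the states reached after $1,2,\dots,k_i$ letters of the $i$-th block coincide. Cutting out the loop between them gives a shorter accepted word of the same form, a contradiction.

Thus $z=(c_1,k_1)\cdots(c_m,k_m)$ is a word over $\Delta$. It lies in $G$, and $\sigma(z)=w$.

**(b) $\sigma(g)\le\tau(g)$.** By (1), $\sigma(d)\le\tau(d)$ for every letter $d\in\Delta$. The claim follows because $+$, $\cdot$ and ${}^*$ are monotone.

**(c) $\tau(g)\le f$.** By definition $\tau(G)\subseteq L(f)$, so the Lemma applies. ∎

If $[\![e]\!]=[\![f]\!]$, then $L(e)\subseteq[\![f]\!]$ and $L(f)\subseteq[\![e]\!]$. The Proposition gives $e\le f\le e$, so $e\equiv f$. This proves completeness.

**Example.** Let $e=\alpha^*$ and $f=(\alpha\alpha)^*$, and take the two-state automaton for $L(f)$. Write $x=(\alpha,1)$ and $y=(\alpha,2)$. Then $G$ consists of the words over $\{x,y\}$ with an even number of $x$'s, so we may take $g=(y+xy^*x)^*$. The derivation is
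$$\alpha^*\ \le\ (\alpha+\alpha\,\alpha^*\alpha)^*\ \le\ (\alpha\alpha+\alpha(\alpha\alpha)^*\alpha)^*\ \le\ (\alpha\alpha)^* .$$

## 4. Soundness

For languages over $\Gamma$, write $X\sqsubseteq Y$ if $X\subseteq Y{\downarrow}$. This is a preorder containing inclusion, and $X{\downarrow}=Y{\downarrow}$ holds exactly when $X\sqsubseteq Y\sqsubseteq X$.

Arbitrary unions are monotone for $\sqsubseteq$. So is concatenation, since a contraction in a factor is a contraction of the whole word. Hence so is star. It follows that the relation $[\![e]\!]=[\![f]\!]$ is a congruence on terms, for which the inequality $e\le f$ means $L(e)\sqsubseteq L(f)$.

We check that this congruence satisfies the axioms and rules defining $\equiv'$.

- **Equations of weak KAO.** The two sides of each equational axiom already have the same language $L$.
- **Contraction law.** Each $\alpha\in L(p\wedge q)$ is a contraction of $\alpha\alpha\in L(p\cdot q)$.
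- **Star rules.** Suppose $X\cup YZ\sqsubseteq Z$. Then $X\sqsubseteq Z$, and $Y^kX\sqsubseteq Z$ implies $Y^{k+1}X\sqsubseteq YZ\sqsubseteq Z$. Taking the union over $k$ gives $Y^*X\sqsubseteq Z$. The other rule is symmetric.

So $e\equiv' f$ implies $[\![e]\!]=[\![f]\!]$. This completes the proof of the Theorem. ∎

## 5. Decidability

The second result of [1] is a decision procedure, obtained by reduction to equivalence of nondeterministic automata. Section 3 already contains such a reduction. Let $|f|$ be the number of occurrences of actions and maximal propositions in $f$.

> **Corollary.** From $f$ one can compute an automaton over $\Gamma$ with $|f|+1$ states that accepts $[\![f]\!]$. Hence $e\equiv f$ is decidable.

*Proof.* A regular expression with $m$ occurrences of letters has a computable automaton with $m+1$ states, its position automaton [12]. Apply this to $f$, treating its maximal propositions as letters. Replace each transition labelled $p$ by one transition for each atom in $L(p)$. The result is an automaton $A$ for $L(f)$.

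Section 3 builds an automaton for $G$ on the same states. Relabelling its transitions by $\sigma$ gives an automaton for $\sigma(G)$. For $z\in G$, the word $\sigma(z)$ arises from $\tau(z)\in L(f)$ by contractions, so $\sigma(G)\subseteq[\![f]\!]$. With (2), this gives $\sigma(G)=[\![f]\!]$.

By the Theorem, $e\equiv f$ holds exactly when the automata for $[\![e]\!]$ and $[\![f]\!]$ are equivalent. This is decidable, for example by bisimulation up to congruence [13], as in [1]. ∎
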